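# The price of adaptation to an unknown convolution filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A signal on $\mathbb Z^d$ is observed in Gaussian noise of level $\sigma$ on a window whose size is of order $N$. Suppose that some unknown convolution filter recovers it with error $\sigma\rho/\sqrt N$. How much is lost by not knowing the filter? The known upper and lower bounds for this problem, which goes back to Nemirovski, differ by a power of $\rho$. We close the gap. In mean square the loss is a factor of exact order $\sqrt{\ln(eN/\rho^2)}$. At a point it is of exact order $\rho\sqrt{\ln N}$ for $\rho\le N^{1/4-\epsilon}$. One estimator, which selects a filter by convex programming and does not use $\rho$, attains both bounds. The results hold for two-sided filters in every dimension and for one-step prediction on $\mathbb Z$. They follow from a local oracle inequality over all filters, which also yields a global oracle inequality and new bounds for signals obeying an unknown linear recurrence.

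*MSC.* Primary 62G05; secondary 62G08, 62M20.

*Keywords.* Adaptive filtering, lower bounds, minimax rate, oracle inequalities, shift-invariant subspace, structural adaptation.

## 1. Introduction

We study whether a signal can be estimated as well as by the best convolution-type linear estimator, when nothing is known about that estimator. We prove local and global oracle inequalities and deduce the price of adaptation from them.

### Model and setup

Let
$$
y_t=x_t+\sigma\xi_t,\qquad t\in\mathbb Z^d. \tag{1.1}
$$
Here $x$ is an unknown complex signal, and the $\xi_t$ are independent standard complex Gaussian variables with $\mathbb E|\xi_t|^2=1$. The level $\sigma>0$ is known, except in Section 4. Real data are reduced to (1.1) by adding independent imaginary noise.

Fix an integer $n\ge1$. We treat two settings together.

- **(I) Interpolation**, $d\ge1$. Put $F_m=D_m=D_m^\circ=\{-mn,\dots,mn\}^d$.
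- **(P) Prediction**, $d=1$. Put $F_m=\{1,\dots,mn\}$, $D_m=\{-mn,\dots,0\}$ and $D_m^\circ=D_m\setminus\{0\}$.

In both settings
$$
F_m+F_l\subseteq F_{m+l},\qquad D_m-F_l\subseteq D^\circ_{m+l}. \tag{1.2}
$$
We observe $y_t$ for $t\in D_9^\circ$ and estimate $x$ on $D_1$. In particular, $y_0$ is not observed in setting (P). Set $N=|F_1|$.

A *filter* is a finitely supported sequence $\varphi$. It acts by $(\varphi*y)_t=\sum_u\varphi_uy_{t-u}$, and its spectrum is $\mathcal F\varphi(\omega)=\sum_u\varphi_ue^{-iu\cdot\omega}$. We write $\delta$ for the unit impulse, $\|\cdot\|$ for the $\ell_2$ norm and $\|\cdot\|_D$ for the $\ell_2$ norm on a set $D$. The letters $c,C$ denote positive constants that depend only on $d$.

An estimator $\tilde x$ is judged by its mean square risk or its pointwise risk,
$$
\mathcal R_2(\tilde x,x)=\big(N^{-1}\mathbb E\|\tilde x-x\|_{D_1}^2\big)^{1/2},\qquad
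\mathcal R_0(\tilde x,x)=\big(\mathbb E|\tilde x_0-x_0|^2\big)^{1/2}.
$$

### Main assumptions

The oracle inequalities require nothing of $x$. The minimax results concern the following standard condition.

**Assumption 1.** For some $\rho\in[1,\sqrt N]$ there is a filter $\varphi$ supported in $F_1$ such that
$$
\mathbb E|x_t-(\varphi*y)_t|^2=|x_t-(\varphi*x)_t|^2+\sigma^2\|\varphi\|^2\le\frac{\sigma^2\rho^2}{N}\qquad\forall t\in D_8 .
$$

Denote the class of these signals by $\mathbb S(\rho)$. The filter may depend on $x$ in any way, and no bound on the size of $x$ is imposed. The class contains smooth signals, ridge functions and their modulations, and, in setting (I), sums of damped or growing oscillations with arbitrarily close frequencies. The ratio of the minimax risk on $\mathbb S(\rho)$ to $\sigma\rho/\sqrt N$ is called the *price of adaptation*.

### Objectives

The problem originates in Nemirovski (1992, 2000) and Goldenshluger and Nemirovski (1997). Juditsky and Nemirovski (2009) proved that the price is at most a power of $\rho$ times $\sqrt{\ln N}$. Harchaoui et al. (2015) showed that at a point it is at least of order $\rho\sqrt{\ln N}$, when $\rho$ is bounded by a small power of $N$. The best upper bounds on $\mathbb S(\rho)$ known to us are those of Ostrovsky et al. (2016) and Harchaoui et al. (2023), for $d=1$. Their windows differ from ours by constant factors. As far as we know, the gap between these bounds has remained open.

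Our first aim is to close it. The outcome is as follows.

| Risk | Earlier upper bound on the price | Exact order of the price (Theorems 3 and 4) |
|---|---|---|
| Mean square | $\rho+\sqrt{\ln N}$ | $\sqrt{\ln(eN/\rho^2)}$, for all $\rho$ |
| Pointwise | $\rho^2+\rho\sqrt{\ln N}$ | $\rho\sqrt{\ln N}$, for $\rho\le N^{1/4-\epsilon}$ |

The factor $\rho$ matters, because $\rho$ is typically a power of $N$. A plain average over $m$ points, for instance, has $\rho^2\ge N/m$.

The second aim is a global oracle inequality, in which the filter and its size may change from place to place.

The third aim concerns signals that satisfy an unknown linear recurrence of order $s$. For undamped oscillations with separated frequencies, nearly optimal bounds are due to Tang, Bhaskar and Recht (2015). Without any separation, Ostrovskii (2024) gave a tractable estimator whose squared error on a window of length $L$ is of order $\sigma^2s\ln(eL)\ln^2(es)\ln(eL/s)$. We reduce this to $\sigma^2s\ln^2(eL/s)$. On the central part of the window we obtain the exact minimax order, in every dimension.

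### Remarks

Our selection rule is built on that of Lepski and Serdyukova (2014) for the single-index model; see also Goldenshluger and Lepski (2008) and Juditsky, Lepski and Tsybakov (2009). They compare two kernel estimators with different directions through an auxiliary estimator that is symmetric in the two. They then minimize the largest excess of this comparison over a noise threshold, plus the candidate's own threshold. For filters $\psi$ and $\nu$, the auxiliary estimator is $\psi*\nu*y=\nu*\psi*y$.

Two things prevent a direct application to the family of all filters. The family has dimension $N$, so the noise is not uniformly small on it. Also, a comparison can multiply errors by $\sup|\mathcal F\varphi|$, which may be as large as $\rho$. Proposition 1 removes both obstacles. It replaces an arbitrary filter by one whose spectrum is bounded and has small $\ell_1$ norm, while increasing the bias by a constant factor only.

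Several ingredients come from earlier work. Squaring a filter to control the $\ell_1$ norm of its spectrum, and the resulting error decomposition, are used by Nemirovski (2000) and Juditsky and Nemirovski (2009). Ostrovskii (2024) introduced filters that obey both an $\ell_1$ and a uniform spectral bound. He constructed them for exact shift-invariant subspaces on $\mathbb Z$, where there is no bias. Approximating a slowly varying weight by a trigonometric polynomial is a known device in weighted polynomial inequalities; see Mastroianni and Totik (2000).

What is new here is the factorization (2.1) for an arbitrary filter, in any dimension and in causal form, together with a criterion that uses it without logarithmic loss.

### Organization of the paper

Section 2.1 contains the selection rule and the oracle inequalities. Section 2.2 contains the minimax results. The proofs are in Section 3. Section 4 treats an unknown noise level.

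## 2. Main results

### 2.1. Oracle approach

Let $M=18n+1$ and $P=M^d$, so that $N\le P\le CN$. Identify the group $G=(\mathbb Z/M\mathbb Z)^d$ with $\{-9n,\dots,9n\}^d$, and let
$$
\Gamma=(2\pi/M)\{0,\dots,M-1\}^d
$$
be its frequency grid. Sequences given on a subset of $G$ are extended by zero.

Suppose that $\nu$ is supported in $F_l\cup\{0\}$ and $m+l\le9$. By (1.2), the ordinary and the circular convolution $\nu*w$ agree on $D_m$, and there they depend only on the values of $w$ on $D_{m+l}$. We use this fact without further mention.

#### 2.1.1. Oracle estimator

Let $\Phi$ be the set of filters supported in $F_1$ with $\|\varphi\|\le1$. Every filter satisfying Assumption 1 belongs to $\Phi$. For $\varphi\in\Phi$ and $u>0$ put
$$
B(\varphi)=\|x-\varphi*x\|_{D_8},\qquad k(\varphi)=\max\{1,\lceil N\|\varphi\|^2\rceil\},\qquad \Lambda(u)=u\big(1+\ln_+(N/u)\big).
$$
Note that $k(\varphi)\le N$.

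**Proposition 1.** *There is a constant $A\ge1$, depending only on $d$, with the following property. For every $\varphi\in\Phi$ there are filters $\psi$ and $h$, supported in $F_4$ and $F_3$ respectively, such that*
$$
\delta-\psi=(\delta+h)*(\delta-\varphi) \tag{2.1}
$$
*and*
$$
\sup|\mathcal F\psi|\le A,\qquad \sum_{\omega\in\Gamma}|\mathcal F\psi(\omega)|\le AN\|\varphi\|^2,\qquad \sup|\mathcal Fh|\le A,\qquad \|h\|\le A\|\varphi\| .
$$

By (2.1), the bias of $\psi$ is the bias of $\varphi$ passed through a filter with bounded spectrum. Thus $\psi*y$ is, up to constants, as good in mean square as $\varphi*y$. We take it as the oracle estimator. Its filter belongs to $\Psi_{k(\varphi)}$, where
$$
\Psi_k=\Big\{\psi:\ \operatorname{supp}\psi\subseteq F_4,\quad \max_{\Gamma}|\mathcal F\psi|\le A,\quad \sum_{\Gamma}|\mathcal F\psi|\le Ak\Big\},\qquad k=1,\dots,P .
$$
These sets are convex and compact.

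#### 2.1.2. Selection rule

For a sequence $w$ on $G$, let $\|w\|_{(k)}^2$ be the sum of the $k$ largest of the numbers $P^{-1}|\mathcal Fw(\omega)|^2$, $\omega\in\Gamma$. Then $\|\cdot\|_{(k)}$ is a norm, and $\|w\|_{(k)}\le\|w\|_{(P)}=\|w\|$. Put
$$
\tau_k=\sqrt{2k\ln(4eP/k)},\qquad \mathrm{TH}(k)=(1+A)\sigma\tau_k .
$$
For a filter $\psi$ supported in $F_4$, let $\mathcal W(\psi)$ be the set of sequences on $G$ that coincide with the residual $y-\psi*y$ on $D_5^\circ$. Define
$$
R(\psi)=\min_{w\in\mathcal W(\psi)}\ \max_{1\le l\le P}\big[\|w\|_{(l)}-\mathrm{TH}(l)\big]_+ .
$$
Let $(\hat k,\hat\psi)$ solve
$$
R(\hat\psi)+\mathrm{TH}(\hat k)=\min_{1\le k\le P}\ \min_{\psi\in\Psi_k}\big[R(\psi)+\mathrm{TH}(k)\big]. \tag{2.2}
$$
Ties are broken by taking the smallest $k$, and then the filter of smallest norm. The estimator is $\hat x=\hat\psi*y$ on $D_1$.

**Remark 1.** By Lemma 2 below, every competitor $\nu\in\Psi_l$ satisfies
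$$
\|\nu*\psi*y-\nu*y\|_{D_1}\le A\,[\mathrm{TH}(l)+R(\psi)] .
$$
So $R(\psi)$ controls all the pairwise comparisons through the auxiliary estimator at once. The minimization over extensions $w$ avoids the spectral leakage that truncating the residual would cause.

**Remark 2.** For fixed $k$, (2.2) is a convex problem in $(\psi,w)$ with $O(N)$ variables. Its objective and constraints are evaluated by Fourier transforms and sorting. Solving it to accuracy $\sigma$ changes only the constants below. Hence the estimator is computable in time polynomial in $N$ and $\ln(2+\|y\|_{D_9^\circ}/\sigma)$.

#### 2.1.3. Local and global oracle inequalities

Regard $\xi$ as a sequence on $G$, and put
$$
Z=\max_{1\le k\le P}\big[\|\xi\|_{(k)}-\tau_k\big]_+ .
$$
Lemma 3 shows that $\mathbb P(Z>z)\le e^{-z^2/2}$ for all $z\ge0$.

**Theorem 1.** *In either setting, for every $x$, every realization of $\xi$ and every $\varphi\in\Phi$,*
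$$
\|\hat x-x\|_{D_1}^2\le C\big\{B^2(\varphi)+\sigma^2\Lambda(k(\varphi))+\sigma^2Z^2\big\}. \tag{2.3}
$$
*Moreover, with $\kappa=k(\varphi)+\sigma^{-2}B^2(\varphi)+Z^2$,*
$$
|\hat x_t-x_t|\le|x_t-(\varphi*x)_t|+C\sigma\sqrt{\kappa\Lambda(\kappa)/N}\qquad\forall t\in D_1. \tag{2.4}
$$

In setting (I), inequality (2.3) has a simple reading. Let $r$ be the smallest mean squared error, averaged over $D_8$, of any filter supported in $F_1$. Put $\bar r=\max(r,\sigma^2/N)$. The filter $\delta$ shows that $\bar r\le\sigma^2$ and that only filters in $\Phi$ need be considered. Therefore
$$
\mathcal R_2^2(\hat x,x)\le C\,\bar r\,\ln(e\sigma^2/\bar r).
$$
For periodic signals, convolutions are diagonal in the Fourier basis, and bounds of this form are classical (Donoho and Johnstone, 1994; Birgé and Massart, 2001). Here the signal is arbitrary.

We turn to the global inequality, in setting (I). Let (1.1) be observed on $\Omega=\{1,\dots,L\}^d$, where $L$ is a power of 2. With an independent copy $\zeta$ of $\xi$, form
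$$
y'=y+\sigma\zeta,\qquad y''=y-\sigma\zeta .
$$
These are independent observations of $x$ with noise level $\sqrt2\sigma$.

For each dyadic cube $Q\subseteq\Omega$, fix a point $c_Q\in Q$. Define $D_m$, $N$, $\Phi$ and $\Lambda$ with $n$ equal to the side of $Q$, so that $Q\subseteq c_Q+D_1$. Call $Q$ *interior* if $c_Q+D_9\subseteq\Omega$.

On an interior cube, let $\hat x^Q$ be the estimator (2.2), centered at $c_Q$ and computed from $y'$ with noise level $\sqrt2\sigma$. Put
$$
\mathcal A_x(Q)=\inf_{\varphi\in\Phi}\big\{\|x-\varphi*x\|^2_{c_Q+D_8}+\sigma^2\Lambda(k(\varphi))\big\}.
$$
On the other cubes put $\hat x^Q=y'$ and $\mathcal A_x(Q)=\sigma^2|Q|$.

For a partition $\pi$ of $\Omega$ into dyadic cubes, let $\hat x_\pi$ equal $\hat x^Q$ on each $Q\in\pi$. Let $\hat\pi$ minimize
$$
\|y''-\hat x_\pi\|_\Omega^2+12\sigma^2|\pi| .
$$
This criterion is additive over cubes, so $\hat\pi$ is found by dynamic programming, as in Donoho (1997). The splitting of the noise follows Nemirovski (2000).

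**Theorem 2.** *For every signal $x$,*
$$
\mathbb E\|\hat x_{\hat\pi}-x\|_\Omega^2\le C\min_\pi\sum_{Q\in\pi}\mathcal A_x(Q).
$$

### 2.2. Adaptive estimation

#### 2.2.1. The price of adaptation

**Theorem 3.** *In either setting, for all $\rho\in[1,\sqrt N]$ and $x\in\mathbb S(\rho)$,*
$$
\mathcal R_2(\hat x,x)\le C\frac{\sigma\rho}{\sqrt N}\sqrt{\ln\frac{eN}{\rho^2}},\qquad
\mathcal R_0(\hat x,x)\le C\frac{\sigma\rho^2}{\sqrt N}\sqrt{\ln\frac{eN}{\rho^2}} .
$$

The lower bounds below are taken over all estimators, including those that know $\rho$. The second one is a version of the bound of Harchaoui et al. (2015). We derive it in our normalization for completeness.

**Theorem 4.** *In either setting, for all $\rho\in[1,\sqrt N]$,*
$$
\inf_{\tilde x}\sup_{x\in\mathbb S(\rho)}\mathcal R_2(\tilde x,x)\ge c\frac{\sigma\rho}{\sqrt N}\sqrt{\ln\frac{eN}{\rho^2}},
$$
$$
\inf_{\tilde x}\sup_{x\in\mathbb S(\rho)}\mathcal R_0(\tilde x,x)\ge c\frac{\sigma\rho^2}{\sqrt N}\sqrt{\ln\Big(1+\frac N{\rho^4}\Big)} .
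$$
*In setting (P), the pointwise minimax risk is also at least $\sigma\rho^2/(4\sqrt N)$.*

The mean square bounds match for all $\rho$. The pointwise bounds match for $\rho\le N^{1/4-\epsilon}$, with a constant depending on $\epsilon>0$.

In setting (I) they also determine the pointwise risk for $\rho\ge N^{1/4}$: the lower bound is then of order $\sigma$, and $y_0$ attains it. In the remaining cases the pointwise bounds differ by a factor of order at most $\sqrt{\ln(eN)}$, which we have not removed. The power of $\rho$ is thus settled in all cases.

#### 2.2.2. Signals with an unknown linear recurrence

Let $\mathbb L_s$ be the union of all shift-invariant linear subspaces of $\mathbb C^{\mathbb Z^d}$ of dimension at most $s$. It contains all sums of $s$ complex exponentials. For $d=1$, it consists of the solutions of linear recurrences with constant coefficients and order at most $s$.

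**Theorem 5.** *Consider setting (I).*

*(i) For every $d\ge1$, every $x$ and every $1\le s\le N$,*
$$
\mathbb E\|\hat x-x\|_{D_1}^2\le C\Big\{\inf_{x^\circ\in\mathbb L_s}\|x-x^\circ\|_{D_9}^2+\sigma^2s\ln(eN/s)\Big\}.
$$
*For every estimator $\tilde x$, the supremum of $\mathbb E\|\tilde x-x\|_{D_1}^2$ over $x\in\mathbb L_s$ is at least $c\sigma^2s\ln(eN/s)$.*

*(ii) Let $d=1$ and $1\le s\le L$. Suppose that $\Omega$ is a union of $m$ disjoint intervals, on each of which $x$ agrees with an element of $\mathbb L_s$. Then*
$$
\mathbb E\|\hat x_{\hat\pi}-x\|_\Omega^2\le C\sigma^2ms\ln^2(eL/s).
$$

Neither estimator uses $s$ or $m$. For $m=1$, part (ii) is the improvement on Ostrovskii (2024) announced in the Introduction. It still exceeds the order $\sigma^2s\ln(eL/s)$ by one logarithm, which comes from the two ends of the window.

## 3. Proofs

### 3.1. Important quantities

The function $\Lambda$ is nondecreasing, and $\Lambda(u)\ge u$. For $v\ge1$ and $a>0$,
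$$
1+\ln_+a\le\big(1+\ln_+(a/v)\big)(1+\ln v).
$$
Hence
$$
\frac{v}{1+\ln v}\,\Lambda(u)\le\Lambda(vu)\le v\Lambda(u),\qquad v\ge1. \tag{3.1}
$$
Since $N\le P\le CN$, we also have
$$
\Lambda(k)\le\tau_k^2\le C\Lambda(k),\qquad 1\le k\le P. \tag{3.2}
$$

Integrals over the torus $(\mathbb R/2\pi\mathbb Z)^d$ are taken with respect to normalized Haar measure, and $\circledast$ denotes convolution on the torus. Let $|\omega_i|$ be the distance from $\omega_i$ to $2\pi\mathbb Z$. Put
$$
\lambda(\omega)=\prod_{i=1}^d(1+n|\omega_i|),\qquad K=n^d\lambda^{-2}.
$$
Then $\lambda(\omega+\eta)\le\lambda(\omega)\lambda(\eta)$ and $\int K\le1$.

We use two classical kernels, each taken as a product over the coordinates.

- The de la Vallée Poussin kernel $V$ has univariate factor $2\mathsf K_{2n}-\mathsf K_n$, where $\mathsf K_m$ is the Fejér kernel with coefficients $(1-|t|/m)_+$. Its Fourier coefficients equal 1 on $\{-n,\dots,n\}^d$, and $|V|\le CK$.
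- The Jackson kernel $J$ has univariate factor proportional to $(\sin(m\theta/2)/\sin(\theta/2))^4$, with $m=\lfloor n/2\rfloor+1$. It has degree at most $n$ in each variable, and
$$
J\ge0,\qquad \int J=1,\qquad \int J\lambda\le C. \tag{3.3}
$$

### 3.2. Proof of Proposition 1

#### 3.2.1. Auxiliary result

The next lemma damps the peaks of the spectrum of $\varphi$ by a short filter close to $\delta$.

**Lemma 1.** *For every $\varphi\in\Phi$ there is a filter $a$, supported in $F_1$, such that*
$$
\|a\|\le\|\varphi\|,\qquad \sup_\omega\,\big(1+|\mathcal F\varphi(\omega)|\big)\,|1-\mathcal Fa(\omega)|\le C .
$$

*Proof.* $1^0$. *A slowly varying majorant.* Let
$$
W=1+K\circledast|\mathcal F\varphi|^2 .
$$
This is a trigonometric polynomial with $W\ge1$ and $\int W\le1+\|\varphi\|^2$. Since $\mathcal F\varphi=V\circledast\mathcal F\varphi$, the Cauchy–Schwarz inequality gives $|\mathcal F\varphi|^2\le CK\circledast|\mathcal F\varphi|^2$. Therefore
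$$
1+|\mathcal F\varphi|\le CW^{1/2}. \tag{3.4}
$$
The submultiplicativity of $\lambda$ gives $K(\omega)\le\lambda^2(\eta)K(\omega-\eta)$. Hence $W(\omega)\le\lambda^2(\eta)W(\omega-\eta)$, that is,
$$
W^{-1/2}(\omega-\eta)\le\lambda(\eta)\,W^{-1/2}(\omega). \tag{3.5}
$$

$2^0$. *An ideal multiplier.* We construct a function $g$ on the torus with
$$
|g|\le\sqrt2\,W^{-1/2},\qquad \int|1-g|^2\le\|\varphi\|^2. \tag{3.6}
$$

In setting (I), take $g=W^{-1/2}$. As $0<g\le1$, we have $(1-g)^2\le1-g^2\le W-1$, and (3.6) follows.

In setting (P), the Fejér–Riesz theorem gives $W(\omega)=|p(e^{-i\omega})|^2$, where $p$ is a polynomial without zeros in the closed unit disc and $p(0)>0$. By Parseval's identity,
$$
p(0)^2\le\int W\le1+\|\varphi\|^2\le2 .
$$
Take
$$
g(\omega)=\frac{p(0)}{p(e^{-i\omega})}=1+\sum_{t\ge1}g_te^{-it\omega}.
$$
Then $|g|\le\sqrt2W^{-1/2}$. Also $\int|1-g|^2=\int|g|^2-1\le p(0)^2-1\le\|\varphi\|^2$. So (3.6) holds again.

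$3^0$. *Shortening the multiplier.* Define $a$ by
$$
\mathcal Fa=J\circledast(1-g).
$$
Since $J$ has degree at most $n$, the filter $a$ is supported in $\{-n,\dots,n\}^d$. In setting (P), the coefficients of $1-g$ vanish for $t\le0$, so $a$ is supported in $\{1,\dots,n\}$. Thus $\operatorname{supp}a\subseteq F_1$ in both settings.

Young's inequality and (3.6) give $\|a\|\le\|\varphi\|$. Finally, by (3.3), (3.5) and (3.6),
$$
|1-\mathcal Fa(\omega)|=|J\circledast g(\omega)|\le\sqrt2\,W^{-1/2}(\omega)\int J\lambda\le CW^{-1/2}(\omega).
$$
Together with (3.4), this proves the lemma. ∎

#### 3.2.2. Proof of Proposition 1

Take $a$ from Lemma 1, and put
$$
q=\delta-a,\qquad \psi_1=a+q*\varphi,\qquad \psi=\psi_1*\psi_1,\qquad h=q*\psi_1-a .
$$
By (1.2), the filters $\psi_1$, $h$ and $\psi$ are supported in $F_2$, $F_3$ and $F_4$, respectively. We have
$$
\delta-\psi_1=q*(\delta-\varphi),\qquad \delta+h=(\delta+\psi_1)*q .
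$$
Since $\delta-\psi=(\delta+\psi_1)*(\delta-\psi_1)$, identity (2.1) follows.

By Lemma 1, the spectra of $q$, $a$ and $q*\varphi$ are bounded by $C$. The spectra of $\psi_1$, $\psi$ and $h$ are therefore bounded by $C$ as well. Moreover,
$$
\|\psi_1\|\le\|a\|+C\|\varphi\|\le C\|\varphi\|,\qquad \|h\|\le C\|\psi_1\|+\|a\|\le C\|\varphi\|.
$$
Parseval's identity on $G$ now gives
$$
\sum_\Gamma|\mathcal F\psi|=\sum_\Gamma|\mathcal F\psi_1|^2=P\|\psi_1\|^2\le CN\|\varphi\|^2 .
$$
It remains to take for $A$ the largest of these constants and 1. ∎

### 3.3. Proof of Theorem 1

#### 3.3.1. Auxiliary results

In this subsection all convolutions are on $G$. We note first that
$$
\|\nu*w\|_{(k)}\le\max_\Gamma|\mathcal F\nu|\,\|w\|_{(k)}. \tag{3.7}
$$

**Lemma 2.** *Suppose that $\max_\Gamma|\mathcal F\nu|\le\alpha$ and $\sum_\Gamma|\mathcal F\nu|\le\alpha k$, where $k\in\{1,\dots,P\}$. Then, for every $w$,*
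$$
\|\nu*w\|\le\alpha\|w\|_{(k)},\qquad \max_t|(\nu*w)_t|\le\alpha\sqrt{k/P}\,\|w\|_{(k)},\qquad \|\nu\|\le\alpha\sqrt{k/P}.
$$

*Proof.* Put $p_\omega=|\mathcal F\nu(\omega)|/\alpha$ and $e_\omega=P^{-1}|\mathcal Fw(\omega)|^2$. Since $0\le p_\omega\le1$ and $\sum p_\omega\le k$, we have $\sum p_\omega e_\omega\le\|w\|_{(k)}^2$.

Parseval's identity gives $\|\nu*w\|^2=\alpha^2\sum p_\omega^2e_\omega$ and $\|\nu\|^2=\alpha^2P^{-1}\sum p_\omega^2$. These imply the first and third bounds. Fourier inversion and the Cauchy–Schwarz inequality give
$$
|(\nu*w)_t|\le\alpha P^{-1/2}\sum p_\omega\sqrt{e_\omega}\le\alpha\sqrt{k/P}\Big(\sum p_\omega e_\omega\Big)^{1/2},
$$
which implies the second. ∎

**Lemma 3.** *For all $z\ge0$, $\mathbb P(Z>z)\le e^{-z^2/2}$.*

*Proof.* The variables $P^{-1}|\mathcal F\xi(\omega)|^2$, $\omega\in\Gamma$, are independent and standard exponential. A sum $S$ of $k$ of them has $\mathbb Ee^{S/2}=2^k$. There are at most $(eP/k)^k$ such sums. Hence
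$$
\mathbb P\big(\|\xi\|_{(k)}>\tau_k+z\big)\le(2eP/k)^k\,e^{-(\tau_k^2+z^2)/2}=2^{-k}e^{-z^2/2}.
$$
Summing over $k$ gives the claim. ∎

#### 3.3.2. Proof of Theorem 1

Fix $\varphi\in\Phi$. Let $k=k(\varphi)$, and take $\psi\in\Psi_k$ and $h$ from Proposition 1. Put
$$
b=(x-\varphi*x)\mathbf 1_{D_8},\qquad \Delta=\|b\|+\sigma\tau_k+\sigma Z .
$$
By (2.1),
$$
(\delta-\psi)*x=(\delta+h)*b\quad\text{on }D_5. \tag{3.8}
$$

$1^0$. *The value of the criterion.* By (3.8), the sequence
$$
w^\circ=(\delta+h)*b+\sigma(\delta-\psi)*\xi
$$
belongs to $\mathcal W(\psi)$. By (3.7), for every $l$,
$$
\|w^\circ\|_{(l)}\le(1+A)\big(\|b\|+\sigma\|\xi\|_{(l)}\big)\le\mathrm{TH}(l)+(1+A)(\|b\|+\sigma Z). \tag{3.9}
$$
Thus $R(\psi)+\mathrm{TH}(k)\le(1+A)\Delta$, and (2.2) yields
$$
R(\hat\psi)\le(1+A)\Delta,\qquad \sigma\tau_{\hat k}\le\Delta. \tag{3.10}
$$
Let $\hat w\in\mathcal W(\hat\psi)$ attain the minimum that defines $R(\hat\psi)$. Then $\|\hat w\|_{(k)}\le\mathrm{TH}(k)+R(\hat\psi)$. Consequently
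$$
\|\hat w\|_{(k)}\le2(1+A)\Delta,\qquad \sigma\|\xi\|_{(k)}\le\Delta,\qquad \sigma\|\xi\|_{(\hat k)}\le2\Delta. \tag{3.11}
$$

$2^0$. *Comparison through the auxiliary estimator.* Since $\psi*\hat\psi=\hat\psi*\psi$, expanding the right-hand side shows that, on $D_1$,
$$
x-\hat\psi*y=(\delta-\hat\psi)*(\delta-\psi)*x+\psi*(y-\hat\psi*y)-\sigma\psi*\xi-\sigma(\delta-\psi)*\hat\psi*\xi .
$$
By (3.8), the first term equals $b+f*b$ on $D_1$, where
$$
f=h-\hat\psi*(\delta+h).
$$
The second term involves the residual only on $D_1-F_4\subseteq D_5^\circ$, where the residual equals $\hat w$. Therefore $x-\hat x=b+E$ on $D_1$, with
$$
E=f*b+\psi*\hat w-\sigma\psi*\xi-\sigma(\delta-\psi)*\hat\psi*\xi. \tag{3.12}
$$

$3^0$. *Bounds for the remainder.* The spectrum of $f$ is bounded by $C$ on $\Gamma$. By Proposition 1 and the third bound of Lemma 2,
$$
\|f\|\le\|h\|+(1+A)\|\hat\psi\|\le C\sqrt{(k+\hat k)/N}.
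$$
Hence $\|f*b\|\le C\|b\|$ and $\max_t|(f*b)_t|\le C\sqrt{(k+\hat k)/N}\,\|b\|$.

Apply Lemma 2 to the second and third terms of (3.12), with $\nu=\psi$, $\alpha=A$ and index $k$. Apply it to the last term with $\nu=(\delta-\psi)*\hat\psi$, $\alpha=A(1+A)$ and index $\hat k$. In view of (3.11), we obtain
$$
\|E\|\le C\Delta,\qquad \max_t|E_t|\le C\sqrt{(k+\hat k)/N}\,\Delta. \tag{3.13}
$$
The first of these bounds and (3.2) prove (2.3).

$4^0$. *The selected index.* We have $k\le\kappa$. Since $\Lambda$ is nondecreasing and $\Lambda(\kappa)\ge\kappa$, (3.2) gives $\Delta^2\le C\sigma^2\Lambda(\kappa)$. By (3.2) and (3.10), it follows that $\Lambda(\hat k)\le C\Lambda(\kappa)$.

The left inequality in (3.1) then implies $\hat k\le C\kappa$. Substituting this in the second bound of (3.13) proves (2.4). ∎

### 3.4. Proof of Theorem 2

Fix a partition $\pi_0$ and condition on $y'$. Put
$$
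\eta=y''-x,\qquad v_\pi=\hat x_\pi-\hat x_{\pi_0},\qquad \ell_\pi=\|\hat x_\pi-x\|_\Omega^2 .
$$
Then $\operatorname{Re}\langle\eta,v_\pi\rangle=\sigma\|v_\pi\|\gamma_\pi$, where each $\gamma_\pi$ is a standard real Gaussian variable. (Take $\gamma_\pi=0$ if $v_\pi=0$.)

The tree of $\pi$ has fewer than $2|\pi|$ nodes. Recording for each node whether it is split gives a prefix code, so $\sum_\pi4^{-|\pi|}\le1$. By the union bound, the variable
$$
U=\max_\pi\big[(\gamma_\pi)_+^2-2|\pi|\ln4\big]_+
$$
satisfies $\mathbb P(U>u)\le e^{-u/2}$. Hence $\mathbb EU\le2$.

The definition of $\hat\pi$ gives
$$
\ell_{\hat\pi}+12\sigma^2|\hat\pi|\le\ell_{\pi_0}+12\sigma^2|\pi_0|+2\sigma\|v_{\hat\pi}\|\gamma_{\hat\pi}.
$$
The last term is at most
$$
\tfrac14\|v_{\hat\pi}\|^2+4\sigma^2(\gamma_{\hat\pi})_+^2\le\tfrac12(\ell_{\hat\pi}+\ell_{\pi_0})+4\sigma^2U+8\sigma^2|\hat\pi|\ln4 .
$$
Since $8\ln4<12$, we get
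$$
\ell_{\hat\pi}\le3\ell_{\pi_0}+24\sigma^2|\pi_0|+8\sigma^2U .
$$

Every cube has $\mathcal A_x(Q)\ge\sigma^2$. Also $\mathbb E\|\hat x^Q-x\|_Q^2\le C\mathcal A_x(Q)$. This follows from (2.3) and Lemma 3 for interior cubes, and it is immediate for the others. Taking expectations and minimizing over $\pi_0$ completes the proof. ∎

### 3.5. Proof of Theorem 3

Let $\varphi$ be the filter of Assumption 1. Then $\varphi\in\Phi$, and
$$
k(\varphi)\le2\rho^2,\qquad B^2(\varphi)\le C\sigma^2\rho^2,\qquad |x_0-(\varphi*x)_0|\le\sigma\rho/\sqrt N .
$$
The first assertion follows from (2.3), (3.1) and $\mathbb EZ^2\le2$.

For the second, note that $\kappa\le C\rho^2(1+Z^2)$. By (3.1),
$$
\kappa\Lambda(\kappa)\le C\rho^4\ln(eN/\rho^2)\,(1+Z^2)^2 .
$$
Now use (2.4) at $t=0$ and Lemma 3. ∎

### 3.6. Proof of Theorem 4

#### 3.6.1. Auxiliary result

**Lemma 4.** *Suppose that one observes $\theta\in\mathbb R^N$ with independent $\mathcal N(0,\varepsilon^2)$ errors. Let $\Theta_k$ be the set of vectors with at most $k$ nonzero entries, $1\le k\le N$. Then, with an absolute constant $c>0$,*
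$$
\inf_{\tilde\theta}\sup_{\Theta_k}\mathbb E\|\tilde\theta-\theta\|^2\ge c\,\varepsilon^2k\ln(eN/k),
$$
$$
\inf_{\tilde T}\sup_{\Theta_k}\mathbb E\Big(\tilde T-\sum_j\theta_j\Big)^2\ge c\,\varepsilon^2k^2\ln(1+N/k^2).
$$

For the first bound see Birgé and Massart (2001). For the second see Collier, Comminges and Tsybakov (2017).

#### 3.6.2. Proof of Theorem 4

$1^0$. *Periodic signals.* Let $T=2n+1$ in setting (I) and $T=n$ in setting (P). Then $F_1$ is a complete system of residues modulo $T$, and $N=T^d$. Index the coordinates of $\mathbb R^N$ by $j\in(\mathbb Z/T\mathbb Z)^d$, and let $k=\lfloor\rho^2\rfloor$. For $\theta\in\Theta_k$ with support $S$, put
$$
x_t=\frac1{\sqrt N}\sum_{j\in S}\theta_je^{2\pi ij\cdot t/T},\qquad
\varphi_u=\frac{\mathbf 1_{F_1}(u)}N\sum_{j\in S}e^{2\pi ij\cdot u/T}. \tag{3.14}
$$
By orthogonality, $\varphi*x=x$ and $\|\varphi\|^2=|S|/N$. Hence $x\in\mathbb S(\rho)$.

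The set $D_9^\circ$ is contained in a union of $9^d$ disjoint periods. Revealing all of them can only reduce the minimax risk. The real parts of the averaged Fourier coefficients are then sufficient for $\theta$, and they follow the model of Lemma 4 with $\varepsilon^2=\sigma^2/(2\cdot9^d)$.

The set $D_1$ contains a full period. So, by Parseval's identity, any estimator $\tilde x$ yields an estimator $\tilde\theta$ with $\|\tilde\theta-\theta\|\le\|\tilde x-x\|_{D_1}$. Also $x_0=N^{-1/2}\sum_j\theta_j$. Since $\rho^2/2\le k\le\rho^2$, Lemma 4 gives the first two assertions.

$2^0$. *The additional bound for prediction.* Here $N=n$. Let $\beta=\sigma\rho/(2\sqrt n)$. For $u=1,\dots,n$ put
$$
x^\pm_{-u}=\beta e^{i\pi u^2/n},\qquad \varphi^\pm_u=\pm\frac{\rho}{2n}e^{-i\pi u^2/n}.
$$
Set $x_0^\pm=(\varphi^\pm*x^\pm)_0=\pm\rho\beta/2$, and let $x^\pm$ vanish elsewhere.

For $1\le l<n$, write $l'=\min(l,n-l)$. Summing a geometric series and using $|\sin v|\le\sqrt{|v|}$, we get
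$$
|(\varphi^\pm*x^\pm)_{-l}|=\frac{\rho\beta}{2n}\,\frac{|\sin(\pi l'^2/n)|}{\sin(\pi l'/n)}\le\frac{\rho\beta}{2n}\,\frac{l'\sqrt{\pi/n}}{2l'/n}\le\frac\beta2 .
$$
For $l\ge n$ this convolution vanishes. So the bias is at most $3\beta/2$ on $D_8$, while $\|\varphi^\pm\|^2=\rho^2/(4n)$. The mean squared error is thus at most $\frac{13}{16}\sigma^2\rho^2/n$, and $x^\pm\in\mathbb S(\rho)$.

The two signals agree at all observed points. Every estimator therefore has pointwise risk at least $\rho\beta/2=\sigma\rho^2/(4\sqrt n)$ at one of them. ∎

### 3.7. Proof of Theorem 5

$1^0$. *A reproducing filter.* We recall a known construction; see Harchaoui et al. (2023). Let $X$ be a shift-invariant subspace of dimension at most $s$. Let $\Pi$ be the orthogonal projector onto the restriction of $X$ to $H=\{0,\dots,n\}^d$. Its trace is at most $s$, so some $t_0\in H$ satisfies
$$
\sum_{t\in H}|\Pi_{t_0,t}|^2=\Pi_{t_0,t_0}\le\min\{1,\,s/|H|\}.
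$$
Put $\varphi_u=\Pi_{t_0,t_0-u}$ for $u\in t_0-H$, and $\varphi_u=0$ otherwise. Then $(\varphi*x)_{t_0}=x_{t_0}$ for all $x\in X$. By shift invariance, $\varphi*x=x$ for all $x\in X$. Moreover,
$$
\varphi\in\Phi,\qquad k(\varphi)\le\min(2^ds,N). \tag{3.15}
$$

$2^0$. *Part (i).* Let $x^\circ\in\mathbb L_s$. Theorem 1 holds for every noise array. We may therefore apply it to the signal $x^\circ$, with noise $\xi+\sigma^{-1}(x-x^\circ)\mathbf 1_{D_9}$. This change increases $Z$ by at most $\sigma^{-1}\|x-x^\circ\|_{D_9}$.

With the filter of step $1^0$, the bias term vanishes. The upper bound now follows from (2.3), (3.1), (3.15), Lemma 3 and the triangle inequality.

The signals (3.14) with $k=s$ belong to $\mathbb L_s$. So the lower bound follows from step $1^0$ of Section 3.6.2.

$3^0$. *Part (ii).* Call a dyadic interval $Q$ *good* if $c_Q+D_9$ lies in one of the $m$ pieces. Let $\pi$ consist of the maximal good intervals, completed by singletons.

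The parent of a maximal good interval of length $n$ is not good. Such an interval therefore lies within distance $20n$ of an endpoint of a piece. So $\pi$ contains at most $Cm$ good intervals of each length. Likewise it contains at most $Cm$ additional singletons. Each of these has $\mathcal A_x(Q)\le C\sigma^2$, as one sees by taking $\varphi=\delta$ when $Q$ is interior.

By (3.15), a good interval of length $n$ has
$$
\mathcal A_x(Q)\le C\sigma^2n\quad\text{if }n\le s,\qquad \mathcal A_x(Q)\le C\sigma^2s\ln(eL/s)\quad\text{if }n>s.
$$
The dyadic lengths $n\le s$ sum to at most $2s$. There are at most $1+\log_2(L/s)$ dyadic lengths in $(s,L]$. Theorem 2 completes the proof. ∎

## 4. Unknown noise level

Rule (2.2) uses $\sigma$ but not $\rho$. If $\rho$ is known instead, then $\sigma$ is not needed. Fix $k\in\{1,\dots,P\}$. Let $(\hat\psi,\hat w)$ minimize $\|w\|_{(k)}$ over $\psi\in\Psi_k$ and $w\in\mathcal W(\psi)$, and put $\hat x^{(k)}=\hat\psi*y$.

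**Proposition 2.** *In either setting, let $\varphi\in\Phi$ satisfy $k(\varphi)\le k$, and put $\Delta=B(\varphi)+\sigma\|\xi\|_{(k)}$. Then*
$$
\|\hat x^{(k)}-x\|_{D_1}\le C\Delta,\qquad \max_{t\in D_1}\big|\hat x^{(k)}_t-(\varphi*x)_t\big|\le C\sqrt{k/N}\,\Delta .
$$

*Proof.* The filter $\psi$ of Proposition 1 belongs to $\Psi_k$. The first inequality in (3.9) gives
$$
\|\hat w\|_{(k)}\le\|w^\circ\|_{(k)}\le(1+A)\Delta .
$$
So (3.11) holds with $\hat k=k$ and the present $\Delta$. Steps $2^0$ and $3^0$ of Section 3.3.2 use no other property of the selection rule. They give (3.13), which is the claim. ∎

With $k=\lceil\rho^2\rceil$, Lemma 3 shows that $\hat x^{(k)}$ attains both bounds of Theorem 3.
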